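# ACCELERATING DIFFUSIONS WITHOUT BOUND

Claude

*Autonomous unpublished manuscript*

Let $\pi=e^{-U}$ be a smooth probability density on $\mathbb R^d$, $d\ge2$. Every nonexplosive diffusion
$$dX(t)=(-\nabla U+C)(X(t))\,dt+\sqrt2\,dW(t),\qquad \operatorname{div}(\pi C)=0,$$
has equilibrium $\pi$. Let $\lambda(C)\le0$ be its spectral gap in $L^2(\pi)$. Hwang, Hwang-Ma and Sheu proved that $\lambda(C)\le\lambda(0)$ and asked whether $\inf_C\lambda(C)=-\infty$. We show that the answer is yes for every $U$. If, as in their paper, $C$ and $\nabla U$ must be $\pi$-integrable, there is a dichotomy: the infimum is $-\infty$ when $\pi$ has a finite first moment, and otherwise $\lambda(C)=0$ for every $C$. For $d\ge3$ we also find the cost of acceleration. A drift with $\int|C|\,d\pi\le A$ can achieve
$$\lambda(C)\le\lambda(0)-A/m+\varepsilon,$$
where $m$ is the mean distance between two independent samples from $\pi$. The prefactor in the corresponding decay estimate is arbitrarily close to one, and for such estimates the constant $1/m$ is optimal.

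**1. Introduction.** This paper determines how far a time-independent drift can speed up a Langevin diffusion without changing its equilibrium. In two or more dimensions there is no limit, whatever the target. For integrable drifts the only obstruction is an infinite first moment.

Let $U\in C^\infty(\mathbb R^d)$ be such that $\pi=e^{-U}$ is a probability density. The same letter denotes the measure. Consider
$$dX(t)=(-\nabla U+C)(X(t))\,dt+\sqrt2\,dW(t),\qquad\operatorname{div}(\pi C)=0.\tag{1}$$
Write $L_C$ for the generator in $L^2(\pi)$, $L=L_0$ and $T(t)=e^{tL_C}$. The symbol $\|\cdot\|$ stands for the norm of $L^2(\pi)$ and for the operator norm. We put $\|C\|_1=\int|C|\,d\pi$, $\mathcal E(u)=\int|\nabla u|^2d\pi$ and
$$\lambda(C)=\sup\{\operatorname{Re}z:\ z\text{ is in the spectrum of }L_C\text{ on }\{u:\pi(u)=0\}\}.\tag{2}$$

Call $C$ *admissible* if it is smooth, $\operatorname{div}(\pi C)=0$ and (1) does not explode. Hwang, Hwang-Ma and Sheu (2005) work with the class $\mathbf G$ of weakly weighted divergence-free drifts such that

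(A1) $\quad C$ and $\nabla U$ belong to $L^1(\pi)\cap L^l_{\rm loc}$ for some $l>d$.

They also assume

(A2) $\quad\lambda(0)<0$.

Their main theorem states that $\lambda(C)\le\lambda(0)$ and describes the cases of equality. They leave open whether $\inf_{\mathbf G}\lambda(C)=-\infty$, and whether $L_C$ can have a gap when $L$ has none.

For Gaussian targets the best linear drifts are known [Hwang, Hwang-Ma and Sheu (1993), Lelièvre, Nier and Pavliotis (2013)]. On compact manifolds, large multiples of a fixed drift were analyzed by Constantin, Kiselev, Ryzhik and Zlatoš (2008) and by Franke, Hwang, Pai and Sheu (2010). Arbitrarily fast convergence was obtained on tori by Pai and Hwang (2013) and Iyer, Xu and Zlatoš (2021), on the sphere by Franke and Yaakoubi (2016), and for a planar Gaussian by Damak, Franke and Yaakoubi (2020). Christie, Feng, Iyer and Novikov (2023) use time-dependent drifts on the torus.

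The closest result is due to Feng, Li, Liu and Xu (2026). They construct finite-energy drifts with arbitrarily large rate in the whole space, under growth conditions that include
$$\tfrac12|\nabla U(x)|^2-\Delta U(x)\to\infty\qquad\text{as }|x|\to\infty.\tag{3}$$
Under (3) the spectrum of $L$ is discrete, so slow convergence can be cured inside a compact set. Without (3), the drift has to act all the way to infinity and still cause no explosion.

We impose no growth condition and do not assume (A2). The relevant quantity turns out to be
$$m=\iint|x-y|\,\pi(dx)\,\pi(dy),$$
which is finite exactly when $\pi$ has a finite first moment. Theorem 1 shows that the infimum of $\lambda(C)$ over admissible drifts is always $-\infty$. Over $\mathbf G$ it is $-\infty$ if $m<\infty$ and $0$ if $m=\infty$.

Since (A2) implies an exponential moment, this settles the first open question in every dimension $d\ge2$. (For $d=1$, the class $\mathbf G$ contains only $C=0$.) It also settles the second. For $\pi\propto(1+|x|^2)^{-d}$ the operator $L$ has no gap, yet $L_C$ can have an arbitrarily large one with $C\in\mathbf G$. Theorems 2 and 3 give matching bounds on the rate in terms of $\|C\|_1$ when $d\ge3$.

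The construction for $d\ge3$ imitates jumps by fast flows in thin tubes. It is known in homogenization that thin, highly conducting fibres produce nonlocal forms [Bellieud and Bouchitté (1998), Camar-Eddine and Seppecher (2002)]. We borrow that idea, with a drift in place of a conductivity. In the plane, curves have positive capacity and a different construction is needed.

Section 2 states the main theorem and proves its negative part. Section 3 treats $d\ge3$ and Section 4 treats $d=2$. Remaining questions are listed in Section 5.

**2. The infimum of the spectral gap.**

THEOREM 1. *Let $d\ge2$.*

(a) *For every $K>0$ there is an admissible $C$ such that*
$$\|T(t)-\pi\|\le5e^{-Kt},\qquad t\ge0.\tag{4}$$
*In particular, $\lambda(C)\le-K$.*

(b) *If $\nabla U\in L^1(\pi)$ and $m<\infty$, this $C$ can be chosen in $\mathbf G$.*

(c) *If $m=\infty$, then $\lambda(C)=0$ and $\|T(t)-\pi\|=1$ for all $C\in\mathbf G$ and all $t$.*

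We use three facts. First, if $C$ is admissible or in $\mathbf G$, the time reversal of the stationary process solves (1) with $-C$, and
$$\mathcal E(u)\le-\operatorname{Re}\langle L_Cu,u\rangle,\qquad u\in D(L_C).\tag{5}$$
See Stannat (1999); for smooth $C$, exhaust $\mathbb R^d$ by balls. For smooth $C$ we also have $D(L_C)\subset H^2_{\rm loc}$.

Second, let $V=\pi C$ be smooth and divergence free. There is no explosion if there are compactly supported Lipschitz functions $0\le\chi_n\le1$, tending pointwise to $1$, with
$$\mathcal E(\chi_n)+\int|V\cdot\nabla\chi_n|\,dx\to0.\tag{6}$$
Indeed, if $\zeta$ is the explosion time, then $h(x)=E_xe^{-\zeta}$ solves $L_Ch=h$. Multiplying by $h\chi_n^2\pi$ bounds $\int h^2\chi_n^2d\pi$ by the left side of (6), so $h=0$. If $\|C\|_1<\infty$, dilations of a fixed cutoff satisfy (6).

Third, Wei [(2021), Theorem 1.3] proved that if $H$ is m-accretive on a Hilbert space and $\|(H-i\omega)u\|\ge K\|u\|$ for all real $\omega$ and all $u\in D(H)$, then $\|e^{-tH}\|\le5e^{-Kt}$. Suppose that, for some $\varepsilon\le1/2$,
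$$\|u\|\le\varepsilon\mathcal N,\qquad\text{where }\ \mathcal N^2=\mathcal E(u)+\|g\|^2,\quad g=(L_C-i\omega)u,\tag{7}$$
for all real $\omega$ and all complex $u$ of mean zero in a core. By (5), $\mathcal N^2\le\|u\|\|g\|+\|g\|^2$. Hence $\|u\|\le2\varepsilon\|g\|$, and (4) holds with $K=1/(2\varepsilon)$.

Part (c) rests on the following bound, a relative of the conductance bounds for lifted chains in Chen, Lovász and Pak (1999).

THEOREM 2. *If $C$ is admissible or in $\mathbf G$, then*
$$(1-\|T(t)-\pi\|)\,m\le t\|C\|_1+\sqrt{2dt}.\tag{8}$$

PROOF. Let $X$ be stationary. As in Lyons and Zheng (1988), subtract the equation of the reversed process from (1). The gradient terms cancel, and
$$X(t)-X(0)=\int_0^tC(X(s))\,ds+\frac{W(t)-\widetilde W(t)}{\sqrt2}$$
for two Brownian motions $W,\widetilde W$. So $E|X(t)-X(0)|$ is at most the right side of (8).

Let $dH$ be the motion-invariant measure on half-spaces, normalized by $\int|1_H(x)-1_H(y)|\,dH=|x-y|$. With $f=1_H-\pi(H)$,
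$$E|1_H(X(t))-1_H(X(0))|=2\|f\|^2-2\langle f,T(t)f\rangle\ge2(1-\|T(t)-\pi\|)\,\pi(H)\pi(H^c).$$
Integrate in $H$ and note that $\int2\pi(H)\pi(H^c)\,dH=m$. □

PROOF OF THEOREM 1(c). By (8), $\|T(t)-\pi\|=1$. Repeat the last proof with $t$ replaced by an independent exponential time of rate $\alpha$. It shows that $\alpha(\alpha-L_C)^{-1}$ has norm $1$ on functions of mean zero. The resolvent is therefore unbounded as $\alpha\downarrow0$, and $0$ belongs to the spectrum in (2). □

**3. The cost of acceleration in three or more dimensions.**

THEOREM 3. *Let $d\ge3$ and $m<\infty$. For all $A,\varepsilon>0$ there is an admissible $C$ with $\|C\|_1\le A$ and*
$$\|T(t)-\pi\|\le(1+\varepsilon)\exp\{(\lambda(0)-A/m+\varepsilon)t\},\qquad t\ge0.\tag{9}$$

For $M>1$, let $\kappa(A,M)$ be the supremum of the rates $K$ for which some admissible $C$ with $\|C\|_1\le A$ satisfies $\|T(t)-\pi\|\le Me^{-Kt}$ for all $t$.

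COROLLARY 4. *Let $d\ge3$ and $m<\infty$. Then $\kappa(A,M)\ge A/m-\lambda(0)$ and*
$$\limsup_{A\to\infty}\frac{\kappa(A,M)}A\le\frac1m\inf_{s>\log M}\frac{s}{1-Me^{-s}}.$$
*The right side tends to $1/m$ as $M\downarrow1$.*

PROOF. The first claim is Theorem 3. For the second, put $t=s/K$ in (8). This gives $m(1-Me^{-s})\le sA/K+\sqrt{2ds/K}$, and the last term vanishes as $K\to\infty$. □

The model for Theorem 3 is the reversible diffusion restarted from $\pi$ at rate $K$. It converges at rate $K-\lambda(0)$, and its jumps cover a mean distance $Km$ per unit time. We replace the jumps by flows.

Fix $K>0$, $0<\mu<1/2$ and a small $\delta>0$. In this section $c$ denotes constants depending only on $d$, $K$ and $\lambda(0)$. The function $u$ is real with $\pi(u)=0$, and $u_B$ is its $\pi$-mean over $B$. We do not yet assume $m<\infty$.

Define $R_n$ by $\pi(|x|>R_n)=\mu2^{-n}$, $n\ge0$. Fix a locally finite partition of $\mathbb R^d$ into cubes $Q$ of diameter at most $\delta$, on each of which $\max\pi\le2\min\pi$.

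LEMMA 5. *There are disjoint closed balls $B_i=B(x_i,r_i)$, $i\ge1$, each inside a cube $Q(i)$, a pairing $i\leftrightarrow i'$, and numbers $F_i=F_{i'}>0$. There are also disjoint arcs $\gamma_i$, each made of two segments, from $a_i=x_i+r_ie_1/2$ to $b_{i'}=x_{i'}-r_{i'}e_1/2$. Both families are locally finite, the radii can be made smaller than any prescribed positive function of the cube, and*

(a) $F_i\le c\,\pi(B_i)$;

(b) $\frac12\sum_iF_i(u_{B_i}-u_{B_{i'}})^2\ge(1-\delta)K\|u\|^2-c\delta\,\mathcal E(u)$;

(c) $\sum_iF_i\operatorname{length}(\gamma_i)\le\dfrac{Km}{1-\mu}+72K\displaystyle\int_{|x|>R_0}|x|\,d\pi+c\delta$.

PROOF. Let $A_0=\{|x|\le R_0\}$ and $A_n=\{R_{n-1}<|x|\le R_n\}$, and let $\pi_n$ be $\pi$ conditioned on $A_n$. Put
$$J_0=\tfrac K2(1-\mu)\,\pi_0\otimes\pi_0,\qquad J_n=12K\pi(A_n)\,\pi_n\otimes\pi_{n-1},\qquad J=\sum_{n\ge0}J_n.$$
The two marginals of $J$ add up to at most $18K\pi$. Apply the discrete Hardy inequality
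$$\sum_{n\ge1}2^{-n}(f_n-f_0)^2\le12\sum_{n\ge1}2^{-n}(f_n-f_{n-1})^2$$
to $f_n=\pi_n(f)$. It gives
$$K\|f-\pi(f)\|^2\le K\|f-f_0\|^2\le\int(f(x)-f(y))^2\,dJ.\tag{10}$$

To every triple $(n,Q,Q')$ with $J_n(Q\times Q')>0$ assign a slab of $Q$ and a slab of $Q'$. Each cube occurs in finitely many triples, so we may cut it into disjoint slabs with volumes proportional to these masses. In each of the two slabs of a triple, place $N$ equal disjoint balls filling a fixed fraction of the slab. Pair the balls of one slab with those of the other, and give each pair $F_i=J_n(Q\times Q')/N$. This proves (a). Since $N$ can be arbitrarily large, the radii can be made as small as we wish.

Let $\bar u=u_Q$ on each cube $Q$. By (a) and Poincaré's inequality,
$$\sum_iF_i(u_{B_i}-u_{Q(i)})^2\le c\|u-\bar u\|^2\le c\delta^2\mathcal E(u).$$
By (10), $\frac12\sum_iF_i(u_{Q(i)}-u_{Q(i')})^2\ge K\|\bar u\|^2$. The triangle inequality now gives (b).

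For a triple with $n=0$, put the middle vertex of each arc within $\delta$ of the midpoint of its ends. For $n\ge1$, pick $x\in Q\cap A_n$, $y\in Q'\cap A_{n-1}$, and $z$ orthogonal to both with $|z|=|x|$. Put the middle vertex within $\delta$ of $z$. Such an arc has length at most $3|x|+c\delta$ and stays at distance at least $|y|/\sqrt2-\delta$ from the origin. This gives (c) and local finiteness.

Finally, choose the middle vertices one after another. To avoid earlier arcs and all other endpoints, a vertex must miss countably many sets of dimension at most two. This is possible because $d\ge3$. □

*The drift.* Let $\Pi$ be the spectral projection of $-L$ on $[0,1/\delta]$. By interior elliptic regularity there are constants $M_Q$ with $\sup_Q|\nabla\Pi u|\le M_Q\|u\|$. Put
$$\delta_i=\delta^2/(1+M_{Q(i)}^2),\qquad s_i=\tfrac14r_ie^{-1/\delta_i}.$$
Since $F_i\le c\,\pi(x_i)r_i^d$, we may take the radii so small that
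$$F_i\le\pi(x_i)\,s_i^{d-2}.\tag{11}$$

For each pair, consider the following closed polygon. It runs along $\gamma_i$ from $a_i$ to $b_{i'}$, through a point $y'$ to $a_{i'}$, along $\gamma_{i'}$ to $b_i$, and through a point $y$ back to $a_i$. Take $F_i$ times its unit tangent times arclength. Average this vector measure over $y\in B(x_i,r_i/4)$ and $y'\in B(x_{i'},r_{i'}/4)$, and mollify it at a small scale $\eta_i=\eta_{i'}$.

The sum over all pairs is a smooth divergence-free field $V=\sum_i(P_i+V_i)$. Here $P_i$ comes from $\gamma_i$, and $V_i$ is supported in $B_i$. Uniformly in $\eta_i$,
$$|V_i(x)|\le cF_i(|x-a_i|^{1-d}+|x-b_i|^{1-d}).\tag{12}$$
Set $C=V/\pi$. Then $\|C\|_1$ obeys the bound in Lemma 5(c), with a larger $c$.

The drift is admissible even if $m=\infty$. Let $\chi_n$ be dilations of a radially decreasing cutoff. Their variation along any segment is at most $2$, and each polygon has eight sides. Thus $\int|V\cdot\nabla\chi_n|\,dx$ is at most $16\sum F_i$, the sum running over the pairs whose flow meets the support of $\nabla\chi_n$. Since $\sum_iF_i<\infty$, (6) holds.

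*The weights.* For $p\in\{a_i,b_i\}$ let
$$\theta_p(x)=\min\Big\{1,\ \delta_i\log^+\frac{r_i}{4|x-p|}\Big\}.$$
Near $\gamma_i$ fix a smooth function $\beta_i$. It is $0$ on the initial part of the arc and $1$ on the final part. In between, on an inner piece of the first segment, it is a nondecreasing function of the longitudinal coordinate. For small $\eta_i$, the measure $d\mu_i=P_i\cdot\nabla\beta_i\,dx$ is then nonnegative and has mass $F_i$.

Let $\Omega_i$ be an open ball containing $\gamma_i$. For every $\varepsilon>0$ there is a Lipschitz function $0\le\zeta_i\le1$, equal to $1$ near $\gamma_i$ and supported within distance $\varepsilon$ of it, such that
$$\int f^2(\zeta_i^2+|\nabla\zeta_i|^2)\,dx\le\varepsilon\|f\|_{H^1(\Omega_i)}^2\qquad\text{for all }f.\tag{13}$$
To see this, take a function of $s=\operatorname{dist}(x,\gamma_i)$ whose derivative is at most $\varepsilon'/(s|\log s|)$. This is possible because $\int_0ds/(s|\log s|)=\infty$. Then apply the planar Hardy inequality $\int_{|z|<1/2}f^2(|z|\log|z|)^{-2}dz\le c\|f\|_{H^1}^2$ in two directions normal to each segment.

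We call the supports of the $\zeta_i$ *tubes* and take them disjoint. The $\eta_i$ are chosen last, so that $\zeta_i=1$ near the support of $P_i$. With $\zeta=\sum_i\zeta_i$, define
$$\chi_i^-=(1-\zeta)\theta_{a_i}+\zeta_i(1-\beta_i),\qquad\chi_i^+=(1-\zeta)\theta_{b_{i'}}+\zeta_i\beta_i.$$
Let $u_i^\pm$ be the mean of $u$ with respect to $\chi_i^\pm\pi$, and put
$$\Phi_i^\pm=\frac12\int\chi_i^\pm(u-u_i^\pm)^2d\pi,\qquad\dot\Phi_i^\pm=\int\chi_i^\pm(u-u_i^\pm)L_Cu\,d\pi.$$
Thus $\dot\Phi_i^\pm$ is the derivative of $\Phi_i^\pm$ along the semigroup. Finally, let
$$\mathcal R_i=\delta\int_{B_i\cup B_{i'}}|\nabla u|^2d\pi+\delta2^{-i}\mathcal E(u),\qquad\text{so that }\sum_i\mathcal R_i\le3\delta\,\mathcal E(u).$$

LEMMA 6. *If the tubes are thin enough, then for $u\in D(L_C)$ each of*
$$F_i(u_i^--u_{B_i})^2,\qquad F_i(u_i^+-u_{B_{i'}})^2,\qquad\Phi_i^\pm,$$
$$\Big|\dot\Phi_i^\pm+\int\chi_i^\pm|\nabla u|^2d\pi\pm\frac12\int(u-u_i^\pm)^2d\mu_i\Big|$$
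*is at most $c\mathcal R_i$.*

PROOF. Call a term *negligible* if it is at most $\varepsilon\mathcal E(u)$, where $\varepsilon$ does not depend on $u$ or on the $\eta_k$ and tends to $0$ as the tubes shrink. Each weight involves finitely many tubes, and each tube enters finitely many weights. So one choice of tubes makes all negligible terms with index $i$ smaller than $\delta2^{-i}\mathcal E(u)$.

Fix $i$ and the sign, and write $\chi=\chi_i^\pm$ and $v=u-u_i^\pm$. Let $\theta=\theta_p$ be the function that occurs in $\chi$, and let $B=B_j$ be the ball containing $p$. We have
$$\int\theta\,d\pi\ge\delta_j\pi(B)/c,\qquad\int\theta^2d\pi\le c\delta_j^2\pi(B).$$
The inequalities of Cauchy–Schwarz and Poincaré therefore give
$$\pi(B)(u_i^\pm-u_B)^2+\Phi_i^\pm\le cr_j^2\int_B|\nabla u|^2d\pi+\text{negligible}.$$
With Lemma 5(a), this proves the first three bounds. With Hardy's inequality on $B$, valid for $d\ge3$, it also gives
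$$\int_B\frac{v^2}{|x-p|^2}\,d\pi\le c\int_B|\nabla u|^2d\pi+\text{negligible}.\tag{14}$$

Integration by parts yields
$$\dot\Phi_i^\pm+\int\chi|\nabla u|^2d\pi=-\int v\,\nabla\chi\cdot\nabla u\,d\pi-\frac12\int v^2\,V\cdot\nabla\chi\,dx.$$
By construction, $\sum_kP_k\cdot\nabla\chi\,dx=\pm d\mu_i$. To estimate the other terms, write $\nabla\chi=(1-\zeta)\nabla\theta+R$.

On any fixed large ball, the $H^1$ norm of $v$ is bounded by a multiple of $\mathcal E(u)^{1/2}$. So $\int v^2|R|^2dx$ is negligible by (13). Moreover, $R$ vanishes on fixed neighborhoods of all the points $a_k$ and $b_k$. By (12), $\sum_kV_k$ is bounded on the support of $R$, uniformly in the tubes and the $\eta_k$. All terms containing $R$ are therefore negligible.

On the support of $\nabla\theta$ we have $|x-p|\ge s_j$ and $|\nabla\theta|\le\delta/|x-p|$. By (11) and (12), also $|V_j|\le c\,\pi(x)/|x-p|$ there. The terms containing $\nabla\theta$ are thus at most
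$$c\delta\int_B\Big(|\nabla u|^2+\frac{v^2}{|x-p|^2}\Big)d\pi,$$
and (14) completes the proof. □

Let $w=\sum_i\chi_i^-$, so that $0\le w\le1$. The next lemma shows that the original gap survives away from these weights.

LEMMA 7. *If the tubes are thin enough, then*
$$\int(1-w)|\nabla u|^2d\pi\ge(|\lambda(0)|-c\delta)\|u\|^2-c\delta\,\mathcal E(u).$$

PROOF. For thin tubes, $\int_Qw\,d\pi\le c\delta^2\pi(Q)/(1+M_Q^2)$. So $\phi=\Pi u$ satisfies $\int w|\nabla\phi|^2d\pi\le c\delta^2\|u\|^2$. Since $|\nabla u|^2\ge2\nabla u\cdot\nabla\phi-|\nabla\phi|^2$ and $\int\nabla u\cdot\nabla\phi\,d\pi=\mathcal E(\phi)$,
$$\int(1-w)|\nabla u|^2d\pi\ge\mathcal E(\phi)-c\delta\|u\|\,\mathcal E(u)^{1/2}.$$
Finally, $\mathcal E(\phi)\ge|\lambda(0)|\,\|\phi\|^2\ge|\lambda(0)|(\|u\|^2-\delta\mathcal E(u))$. □

PROOF OF THEOREM 3, AND OF THEOREM 1(a), (b) FOR $d\ge3$. Let $\tau=\sqrt\delta$. Use Lemma 6 with both signs, together with the inequality $a^2+b^2/\tau\ge(a-b)^2/(1+\tau)$. We get
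$$\dot\Phi_i^--\tau^{-1}\dot\Phi_i^++\int\chi_i^-|\nabla u|^2d\pi\ge\frac{F_i}{2(1+\tau)}(u_i^+-u_i^-)^2-\frac c\tau\mathcal R_i.$$
By Lemma 6 again, the right side is at least $\frac12(1-c\tau)F_i(u_{B_i}-u_{B_{i'}})^2-c\mathcal R_i/\tau$.

Let $u=u(t)=T(t)f$, where $f\in D(L_C)$ has mean zero. Put $\Phi=\sum_i(\Phi_i^--\tau^{-1}\Phi_i^+)$ and $K'=K-\lambda(0)$. Sum over $i$ and use Lemmas 5(b) and 7. In the sense of distributions in $t$,
$$\frac{d\Phi}{dt}+(1+c\tau)\mathcal E(u)\ge(K'-c\tau)\|u\|^2,\qquad|\Phi|\le c\tau\,\mathcal E(u).\tag{15}$$

Let $\ell=\tau^{1/3}$. Integrate (15) against the trapezoid of height one on $[t,t+\ell]$ whose ramps have length $\ell^2$. Since $\|u(t)\|$ is nonincreasing, (5) gives
$$(K'-c\ell)\,\ell\,\|u(t+\ell)\|^2\le\int_t^{t+\ell}\mathcal E(u(s))\,ds\le\tfrac12\big(\|u(t)\|^2-\|u(t+\ell)\|^2\big).$$
Iterating, we obtain
$$\|T(t)-\pi\|\le e^{c\ell}e^{-(K'-c\ell)t}.$$
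As $\ell\to0$ with $\delta$, this proves Theorem 1(a). If $m<\infty$, take $K$ slightly below $A/m$, and then take $\mu$ and $\delta$ small. By Lemma 5(c), $\|C\|_1\le A$. This proves (9) and Theorem 1(b). □

**4. Planar diffusions.** Now $d=2$, $z=(x,y)$ and $\nabla^\perp\psi=(\partial_y\psi,-\partial_x\psi)$. We verify (7). We first show that a fast flow along a closed curve makes solutions nearly constant on it. The use of long streamlines for acceleration goes back to Franke and Yaakoubi (2016).

In the next two lemmas, $b$ is a given smooth vector field, $O$ is a bounded open set, and $u\in H^2(O)$ is any solution of
$$\Delta u+(b+V/\pi)\cdot\nabla u-i\omega u=g\quad\text{in }O,\qquad\omega\in\mathbb R.$$
We write $\mathcal N_O=\|\nabla u\|_{L^2(O)}+\|g\|_{L^2(O)}$. The fields $V$ are smooth, divergence free and compactly supported in $O$. They do not depend on $u$ or $\omega$.

LEMMA 8. *Let $\Gamma\subset O$ be a smooth Jordan curve and $\varepsilon>0$. There is a field $V$, tangent to the curves parallel to $\Gamma$, such that $\min_{a\in\mathbb C}\|u-a\|_{L^2(\Gamma)}\le\varepsilon\mathcal N_O$.*

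PROOF. Let $s$ be arclength and $n$ the signed distance to $\Gamma$. Take $V=k\nabla^\perp S(n/\eta)$, where $S'$ is a smooth probability density supported in $(0,1)$. Let $\varphi$ be a cutoff supported in $\{-3\eta<n<0\}$ and equal to $1$ on $\{-2\eta<n<-\eta\}$.

Multiply the equation by $\varphi^2\bar u$ and take imaginary parts. This gives $|\omega|\,\|\varphi u\|_{L^2}\le c_\eta\mathcal N_O$, with $c_\eta$ independent of $k$. Put $\tilde u(s)=\int u\,\eta^{-1}S'(n/\eta)\,dn$. With $c$ independent of $\eta$,
$$\|u\|_{L^2(\Gamma)}^2\le c\eta^{-1}\|\varphi u\|_{L^2}^2+c\eta\mathcal N_O^2,\qquad\|u-\tilde u\|_{L^2(\Gamma)}^2\le c\eta\mathcal N_O^2.$$
Fix $\eta$ small. For $|\omega|$ above some $\omega_0$ independent of $k$, the claim holds with $a=0$.

Let $|\omega|\le\omega_0$. By Poincaré's inequality, the $L^2$ norm of $\omega u$ on $\{|n|<3\eta\}$ is at most $c'\mathcal N_O$, with $c'$ independent of $k$. Test the equation with $\pi\,\phi_1(s)\phi_2(n)$, where $\phi_2$ is a cutoff equal to $1$ on $[0,\eta]$. We obtain
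$$k\,\Big|\int\tilde u\,\phi_1'\,ds\Big|\le c''\mathcal N_O\|\phi_1\|_{H^1(\Gamma)}.$$
Hence $\tilde u$ is within $c'''\mathcal N_O/k$ of its mean in $L^2(\Gamma)$. Take $k$ large. □

LEMMA 9. *Let $O$ be a disc or an annulus centered at $0$, and let $\varepsilon>0$.*

(a) *There is a field $V$ such that $\min_a(\|u-a\|_{L^2(O)}+\|u-a\|_{L^2(\partial O)})\le\varepsilon\mathcal N_O$.*

(b) *If $O$ is an annulus, there is a field $V$ tangent to the circles $|z|=r$ such that $u$ is within $\varepsilon\mathcal N_O$ of a radial function in $L^2(O)$.*

PROOF. Take a grid of mesh $h$. Choose a smooth Jordan curve $\Gamma\subset O$ that contains a short central segment of every grid square lying in $O$. Use Poincaré's inequality on these squares and the embedding $H^1\subset L^4$ on the remaining set, whose area is $O(h)$. For small $h$ we get
$$\|f\|_{L^2(O)}^2\le ch^{1/2}\|\nabla f\|_{L^2(O)}^2+c_h\|f\|_{L^2(\Gamma)}^2.$$
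Now (a) follows from Lemma 8 and the trace inequality $\|f\|_{L^2(\partial O)}^2\le c\|f\|_{L^2(O)}\|f\|_{H^1(O)}$. For (b), apply Lemma 8 in disjoint neighborhoods of concentric circles with spacing $h$. □

PROOF OF THEOREM 1(a) FOR $d=2$. Let $p(r)$ be the density of $|z|$ under $\pi$. Since $p$ is integrable, $\int^\infty dr/p=\infty$. Choose radii $r_1<t_1<r_2<t_2<\cdots\to\infty$ with
$$\int_{r_n}^{t_n}\frac{dr}{p(r)}=1,\qquad\pi(|z|>r_n)\le\varepsilon^22^{-n}.$$
Use Lemma 9(b) in $G_n=\{r_n<|z|<t_n\}$. Use Lemma 9(a) in $D_1=\{|z|<r_1\}$ and in $D_n=\{t_{n-1}<|z|<r_n\}$, obtaining constants $a_n$. In each region take $b=-\nabla U$ and an error parameter as small as is needed below.

Let $\chi_N$ be the radial cutoff that is constant on each $D_n$ and has derivative $-1/(Np)$ on $G_{N+1},\dots,G_{2N}$, and nowhere else decreases. Then $V\cdot\nabla\chi_N=0$ and $\mathcal E(\chi_N)=1/N$. By (6), $C=V/\pi$ is admissible.

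Let $\bar u(r)$ be the $\pi$-mean of $u$ on the circle of radius $r$. Differentiating this mean gives
$$\Big(\int_{r_n}^{t_n}|\bar u'|^2p\,dr\Big)^{1/2}\le\mathcal E(u)^{1/2}+c_n\|u-\bar u\|_{L^2(G_n)}\le2\mathcal N.$$
So $\bar u$ oscillates by at most $2\mathcal N$ on $[r_n,t_n]$. On $\partial D_n$ we can ensure $|\bar u-a_n|\le\mathcal N$.

Put $f=a_n$ on $D_n$ and $f=\bar u$ on $G_n$. Then $|f-a_1|\le4n\mathcal N$ on $G_n\cup D_{n+1}$, and we can ensure $\|u-f\|\le\varepsilon\mathcal N$. Hence $\|u\|\le\|u-a_1\|\le c\varepsilon\mathcal N$ with an absolute constant $c$. This is (7). □

That proof gives no control on $\|C\|_1$. For part (b) we first build an integrable drift that works at frequency $\omega=0$. The following lemma produces, at the unit scale, an effective conductivity $\sigma$ and an effective stream function $\Psi$.

Let $Q$ range over the closed unit lattice squares, and let $Q^*$ be the concentric square of side $100$. Given $\sigma>0$, put
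$$[f]^2=\sum_Q\max_Q\sigma\cdot\sup_Q|\nabla f|^2.$$
From now on $c$ denotes absolute constants.

LEMMA 10. *There is an absolute constant $\Lambda$ with the following property. Let $M\ge\Lambda$, and let $\sigma>0$ and $\Psi$ be smooth functions with*
$$\int\sigma\,dz<\infty,\qquad|\nabla\sigma|+|\nabla\Psi|\le\frac\sigma{\Lambda^2},\qquad\Lambda^2M\int_{Q^*}(\pi+|\nabla\pi|)\,dz\le\min_Q\sigma.\tag{16}$$
*Then there is an admissible $C\in L^1(\pi)$ such that the following holds. Let $v\in D(L_C)$ be real, with $v$ and $g=L_Cv$ bounded, and put $\mathcal N^2=\mathcal E(v)+\|g\|^2$. There is a Lipschitz function $\hat v$ such that*
$$M\|v-\hat v\|^2+[\hat v]^2\le c\mathcal N^2\tag{17}$$
*and, for all compactly supported Lipschitz $\phi$,*
$$\Big|\int\hat v\,\nabla^\perp\Psi\cdot\nabla\phi\,dz\Big|\le c\mathcal N([\phi]+\|\phi\|).\tag{18}$$

PROOF. Until $\Lambda$ is fixed, the constants do not depend on it. For large $\Lambda$, the function $\sigma$ varies by at most a factor $2$ on each $Q^*$.

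*Step 1: the field.* The flow will be very fast on the lines $y=j$, $j\in\mathbb Z$. Between them it will follow wavy curves that begin and end on these lines.

Let $y^*=\operatorname{dist}(y,2\mathbb Z)$ and $q=y^*-2\sin x\in[-2,3]$. In the row $j<y<j+1$, the level curves of $q$ are tangent to
$$e=(-1)^j\nabla^\perp q=(1,\ 2(-1)^j\cos x).$$
Extend these curves beyond the row as graphs given by the same formula. Let $\rho_{ij}(q)$ be the maximum of $\pi$ on the part of such a curve where $|x-i|\le1$. Bounding a maximum by a mean plus a total variation, we obtain from (16)
$$M\int_{-2}^3\rho_{ij}\,dq\le c\sigma(i,j)/\Lambda^2.$$
Let $\chi_i(x)=\chi_0(x-i)$ be a smooth partition of unity, with $\chi_0$ supported in $(-1,1)$. In the row $j<y<j+1$ define
$$\psi=\Psi+(-1)^j\Big(\sigma\,(\Lambda+q)+M\sum_i\chi_i(x)\int_{-2}^q\rho_{ij}\Big).$$

The distribution $V=\nabla^\perp\psi$ is a finite vector measure. Inside the rows,
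$$V=k\,e+O(\sigma/\Lambda),\qquad k=\sigma+M\sum_i\chi_i\,\rho_{ij}(q)\ge\sigma+M\pi,\qquad\int_j^{j+1}k\,dy\le c\sigma.\tag{19}$$
On the line $y=j$, the measure $V$ is horizontal with density $F(x)$, where $\Lambda\sigma\le(-1)^jF\le3\Lambda\sigma$. Also $|\psi-\Psi|\le c\Lambda\sigma$.

Mollify $\psi$ by means of a partition of unity. This gives a smooth $\tilde\psi$ with $\int|\nabla\tilde\psi|\,dz<\infty$ such that, on each vertical unit segment in each $Q$, the $L^4$ norm of $\tilde\psi-\psi$ is at most $\min_{Q^*}\pi$. Put $C=\nabla^\perp\tilde\psi/\pi$.

*Step 2: two identities.* The function $v$ is $C^1$ by elliptic regularity. Let $a$ be a constant, and let $f$ and $\phi$ be bounded Lipschitz functions. Testing $L_Cv=g$ with $\phi$ and with $(v-f)\phi$ gives
$$\int(v-a)\,V\cdot\nabla\phi=-\int(\nabla v\cdot\nabla\phi+g\phi)\,d\pi+\mathrm{err},\tag{20}$$
$$\frac12\int(v-f)^2\,V\cdot\nabla\phi=\int(v-f)\phi\,V\cdot\nabla f-\int\big(\nabla v\cdot\nabla((v-f)\phi)+g(v-f)\phi\big)\,d\pi+\mathrm{err}.\tag{21}$$
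Compact support is not needed, since $v$ is bounded and $V$ is finite.

The errors come from replacing $\tilde\psi$ by $\psi$. They are bounded, respectively, by
$$\int|\tilde\psi-\psi|\,|\nabla v|\,|\nabla\phi|\,dz\qquad\text{and}\qquad\int|\tilde\psi-\psi|\,|\nabla v|\,\big(|v-f||\nabla\phi|+|\phi||\nabla f|\big)\,dz.$$
In each use below, the choice of $\tilde\psi$ and the Hölder, Sobolev and trace inequalities give them the same bounds as the integrals against $d\pi$. We do not mention them again.

Let $a_{ij}$ be the mean of $v$ on $[i,i+1]\times\{j\}$, and let $\hat v$ be the bilinear interpolation of the values $\hat v(i,j)=a_{ij}$. Put $\sigma_{ij}=\sigma(i,j)$ and
$$o_{ij}^2=\min_a\int_{i-10}^{i+10}(v(x,j)-a)^2dx,$$
$$\mathcal X=\Lambda\sum_{i,j}\sigma_{ij}o_{ij}^2,\qquad\mathcal Y=\int k(v-\hat v)^2dz,\qquad\mathcal Z=[\hat v]^2.$$
These three quantities are finite. On the rectangle $|x-i|\le10$, $|y-j|\le1$, let $S_{ij}$ be the integral of $k(v-a_{ij})^2$, and let $\mathcal N_{ij}^2$ be the integral of $(|\nabla v|^2+g^2)\pi$. Then
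$$\sum S_{ij}\le c(\mathcal Y+\mathcal Z),\qquad\sum\mathcal N_{ij}^2\le c\mathcal N^2.$$

*Step 3: the lines.* Let $a$ attain the minimum in $o_{ij}$. Use (20) with $\phi=\phi_1(x)(1-|y-j|)_+$, where $\phi_1$ is supported in $[i-10,i+10]$ and $\phi_1'=v(\cdot,j)-a$ there.

The line $y=j$ contributes at least $\Lambda\sigma_{ij}o_{ij}^2/2$ in absolute value, and the other lines contribute nothing. By (19), $\int k(|\nabla\phi|^2+\phi^2)\,dz\le c\sigma_{ij}o_{ij}^2$. The Cauchy–Schwarz inequality gives
$$\Lambda\sigma_{ij}o_{ij}^2\le c\,\sigma_{ij}^{1/2}o_{ij}\,(S_{ij}+\sigma_{ij}o_{ij}^2+\mathcal N_{ij}^2)^{1/2}.$$
For large $\Lambda$ it follows that
$$\mathcal X\le\frac c\Lambda(\mathcal Y+\mathcal Z+\mathcal N^2).\tag{22}$$

*Step 4: adjacent lines.* Choose $x_0$ with $\cos x_0=1$ and $|x_0-i|\le4$. Let $\beta=q(1-q)$ on $\{|x-x_0|<1,\ 0<q<1\}$, and let $\beta=0$ elsewhere. On this set $|\sin x|<1/2$, so $\beta$ is Lipschitz and $\cos x>1/2$ on its support.

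For $\phi=\beta\,(1-|y-j|)_+$ we have $e\cdot\nabla\phi=-2(-1)^j\beta\cos x$ in both rows adjacent to $y=j$. This has a fixed sign. Therefore (19) and (21), with $f=a_{ij}$, give
$$\int_{|y-j|<1}k\beta\,(v-a_{ij})^2dz\le c\,(\Lambda\sigma_{ij}o_{ij}^2+\mathcal N_{ij}^2+S_{ij}/\Lambda).$$
Add the same estimate for $j+1$. In the common row $\int k\beta\,dz\ge\sigma_{ij}/c$, so the sum bounds $\sigma_{ij}(a_{i,j+1}-a_{ij})^2/c$. Also $|a_{i+1,j}-a_{ij}|\le c\,o_{ij}$. Hence
$$\mathcal Z\le c(\mathcal X+\mathcal N^2)+\frac c\Lambda(\mathcal Y+\mathcal Z).\tag{23}$$

*Step 5: the rows.* Use (21) with $f=\hat v$ and
$$\phi=(y^*-\tfrac12)\cos x-\tfrac12\sin2x,\qquad\text{for which}\quad e\cdot\nabla\phi=1-(y^*-\tfrac12)\sin x\ge\tfrac12.$$
The rows contribute at least $\mathcal Y/5$ to the left side and at most $c\sqrt{\mathcal Y\mathcal Z}$ to the first term on the right. The lines contribute at most $c\mathcal X$ to either side. Since $\pi\le k/M$, the integral against $d\pi$ is at most $c(\mathcal N^2+\mathcal Z+\mathcal Y/M)$. Thus
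$$\mathcal Y\le c(\mathcal X+\mathcal Z+\mathcal N^2).\tag{24}$$

Now fix $\Lambda$ large. Then (22)–(24) give $\mathcal X+\mathcal Y+\mathcal Z\le c\mathcal N^2$, which proves (17).

For (18), use (20) with $a=0$; its right side is at most $c\mathcal N([\phi]+\|\phi\|)$. Replacing $v$ by $\hat v$ on the left costs at most $c(\mathcal X+\mathcal Y)^{1/2}[\phi]$. Replacing $V$ by $\nabla^\perp\Psi$ then costs at most $\int|\psi-\Psi||\nabla\hat v||\nabla\phi|\,dz\le c\mathcal Z^{1/2}[\phi]$. □

Conductivity alone would require a second moment of $\pi$. We therefore use it only over distances of order $\sqrt{|z|}$, through the path method of Diaconis and Stroock (1991). Longer distances are covered by radial eddies in $\Psi$.

LEMMA 11. *Suppose that $\nabla U\in L^1(\pi)$ and $m<\infty$. For every $\varepsilon>0$ there is an admissible $C\in L^1(\pi)$ such that $\|v-\pi(v)\|\le\varepsilon\|L_Cv\|$ whenever $v\in D(L_C)$ is real and $v$ and $L_Cv$ are bounded.*

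PROOF. Fix $M\ge\Lambda$, and use polar coordinates $(r,\vartheta)$. Cut each annulus $4^n\le r<4^{n+1}$, $n\ge1$, into $2^n$ equal sectors $S$, and put $h_S=2^n$. A sector has length $3h_S^2$ and width of order $h_S$. Together with the root $S_0=\{r<4\}$, for which $h_{S_0}=1$, the sectors form a tree. The parent $\hat S$ of $S$ is the piece adjacent to its inner edge. Write $S\preceq S'$ if $S$ equals $S'$ or is an ancestor of it.

In $S\ne S_0$ take a smooth function $\xi_S=a(r)b(\vartheta)$ with $|\nabla\xi_S|\le c/h_S$. Here $b$ is a fixed bump rescaled to the middle half of the angular interval. The function $a$ equals $1$ on $[4^n+h_S,4^{n+1}-h_S]$ and vanishes within $h_S/2$ of the ends of the sector.

For each subinterval $I$ of $[4^n+h_S,4^{n+1}-h_S]$ of length $h_S$, let $\nu_I$ be the probability measure proportional to $1_I(r)b'(\vartheta)^2\,dr\,d\vartheta$. Let $\nu_S^-$ and $\nu_S^+$ correspond to the innermost and outermost intervals. For $z\in S$, let $\nu_z$ correspond to the interval whose center is nearest to $|z|$. In the root, all these measures are $\delta_0$.

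For probability measures $\nu,\nu'$, let $\langle\nu,\nu'\rangle$ be the $\nu\otimes\nu'$-average of the measure $|z-z'|\times(\text{arclength on }[z,z'])$. Then
$$|\nu(f)-\nu'(f)|^2\le\int|\nabla f|^2\,d\langle\nu,\nu'\rangle.$$
Define
$$\kappa_S=M\sum_{S'\succeq S}\frac{h_{S'}}{h_S}\pi(S'),$$
$$\tau=M(\pi+|\nabla\pi|)\,dz+M\int\langle\delta_z,\nu_z\rangle\,\pi(dz)+\sum_{S\ne S_0}\kappa_S\langle\nu_S^-,\nu_{\hat S}^+\rangle.$$
We have $\sum_Sh_S^2\kappa_S\le cM\int(1+|z|)\,d\pi$, and the segments attached to $S$ have length at most $ch_S$. Hence $\Sigma=\tau(\mathbb R^2)+\sum_Sh_S^2\kappa_S$ is finite. For $S\ne S_0$ put
$$F_S=\kappa_S+h_S^{-2}\tau(S)+\Sigma h_S^{-4},\qquad\text{so that }\sum_Sh_S^2F_S\le c\Sigma.$$

Let $\varphi$ be a large absolute multiple of $\exp(-\sqrt{1+|z|^2}/(2\Lambda^2))$, and set
$$\Psi=\sum_SF_S\xi_S,\qquad\sigma=\varphi*\Big(\tau+\sum_SF_Sh_S^{-1}1_S\,dz\Big).$$
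Then (16) holds, and $\tau(Q)\le\min_Q\sigma$. Take $C$ and $\hat v$ from Lemma 10.

The support of $\xi_S$ is at distance at least $h_S/c$ from $\partial S$. Splitting the convolution into the parts coming from $S$ and from its complement, we get
$$\sum_{Q:\ Q\cap\operatorname{supp}\xi_S\ne\emptyset}\max_Q\sigma\le c\big(\tau(S)+h_S^2F_S+\Sigma e^{-h_S/c}\big)\le ch_S^2F_S.$$

Let $o_S$ be the maximum of $|\nu_I(\hat v)-\nu_{I'}(\hat v)|$ over intervals $I,I'$ in $S$. For a maximizing pair, let $\phi_S=\alpha(r)\,b'(\vartheta)/\int b'^2$, where $\alpha$ has compact support and $\alpha'=(1_I-1_{I'})/h_S$. Then
$$\Big|\int\hat v\,\nabla^\perp\Psi\cdot\nabla\phi_S\,dz\Big|=F_So_S,\qquad[\phi_S]^2+\|\phi_S\|^2\le cF_S.$$
The $\phi_S$ have disjoint supports. Applying (18) to finite sums $\sum\pm o_S\phi_S$ gives $\sum_SF_So_S^2\le c\mathcal N^2$.

For $z\in S'$, follow the tree to the root:
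$$|\hat v(z)-\hat v(0)|\le|\hat v(z)-\nu_z(\hat v)|+\sum_{S_0\ne S\preceq S'}\big(o_S+|\nu_S^-(\hat v)-\nu_{\hat S}^+(\hat v)|\big).$$
Square this, apply the Cauchy–Schwarz inequality with the weights $h_{S'}/h_S$, and integrate. We obtain
$$M\|\hat v-\hat v(0)\|^2\le c\int|\nabla\hat v|^2d\tau+c\sum_S\kappa_So_S^2\le c\mathcal N^2.$$
With (17) and (5), this gives
$$M\|v-\pi(v)\|^2\le c\,\big(\|v-\pi(v)\|\,\|L_Cv\|+\|L_Cv\|^2\big).$$
Take $M$ large. □

PROOF OF THEOREM 1(b) FOR $d=2$. Let $C$ be given by Lemma 11, and let $D$ be a disc centered at $0$ with $\pi(D^c)\le1/100$. Put $\alpha=1/(8\varepsilon)$. For a bounded $f\ge0$ supported in $D^c$, the function $v=\alpha(\alpha-L_C)^{-1}f$ satisfies $\|L_Cv\|\le2\alpha\|f\|$. So
$$\|v\|\le\pi(f)+\tfrac14\|f\|\le\tfrac12\|f\|.$$
Let $R_\alpha$ be the resolvent of the process killed at the hitting time $\tau_D$ of $\overline D$. By positivity, $\|\alpha R_\alpha\|\le1/2$. Therefore
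$$\|R_0\|=\Big\|\sum_{n\ge1}\alpha^{n-1}R_\alpha^n\Big\|\le8\varepsilon.$$
The measure $\nu=\int_{D^c}P_z(X(\tau_D)\in\cdot)\,\pi(dz)$ has mass at most $1/100$. By the standard Poisson kernel bounds for smooth coefficients, it has a bounded density on $\partial D$.

Now add to $C$ the drift $V/\pi$ from Lemma 9(a), with $O=D$, $b=C-\nabla U$ and a sufficiently small error parameter. The new drift $C'$ is smooth and integrable, hence admissible and in $\mathbf G$. The operator $R_0$ and the measure $\nu$ are unchanged.

Let $u=(1-L_{C'})^{-1}f$ with $f$ bounded and of mean zero; such functions form a core. Put $g=(L_{C'}-i\omega)u$. For some constant $a$,
$$\|(u-a)1_D\|+\|u-a\|_{L^2(\nu)}\le\varepsilon\mathcal N.$$
On $D^c$, Dynkin's formula gives $|u(z)|\le E_z|u(X(\tau_D))|+R_0|g|(z)$, whatever the value of $\omega$. By Jensen's inequality,
$$\|u1_{D^c}\|\le\|u\|_{L^2(\nu)}+8\varepsilon\|g\|,\qquad\text{and so}\qquad\|u\|\le1.1|a|+c\varepsilon\mathcal N.$$
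Since $\pi(u)=0$, we also have $0.99|a|\le\varepsilon\mathcal N+0.1\|u\|$. Hence $\|u\|\le c\varepsilon\mathcal N$, which is (7). □

**5. Discussion and related problems.** Hwang, Hwang-Ma and Sheu (2005) also study the convergence exponent $\rho(C)$ in variational norm. The proof of their Theorem 4 uses only a local Harnack inequality and decay in $L^2(\pi)$. Hence $\rho(C)\le-K$ for the drifts of Theorem 1, and $\rho(C)\le\lambda(0)-A/m+\varepsilon$ for those of Theorem 3.

Our drifts are concentrated on thin sets and depend on global information about $\pi$. The results describe what the family (1) can achieve, and we do not claim that they yield a practical sampler. It would be useful to know the best rate under a bound on $\sup|C|$. The family $C=S\nabla U$, with $S$ a constant skew-symmetric matrix, is not treated here.

Two quantitative questions remain. Corollary 4 concerns decay estimates with a fixed prefactor, and it leaves open the growth in $A$ of $\sup\{-\lambda(C):\|C\|_1\le A\}$ when the prefactor is unrestricted. In the plane, Theorem 2 applies, but we have not proved a matching construction. Is the optimal constant still $1/m$ when $d=2$?
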